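\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Algebraic curves with many automorphisms have\\ quasi-semiregular Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

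\begin{abstract}
Let $X$ be a curve of genus $g\ge2$ in characteristic $p>0$. Giulietti and Korchm\'aros asked how many automorphisms are needed to force $X$ to have $p$-rank zero. A cubic threshold follows from work of Henn. They obtained a quadratic one when $g$ is even and $p$ is odd, and left the case of odd genus open.

We prove that $cg^{7/4}$ automorphisms suffice for all $g$ and $p$, where $c$ is an absolute constant. More precisely, in any larger group of automorphisms a Sylow $p$-subgroup fixes one point, is semiregular on the others, and has rational quotient. The group itself either fixes that point or induces a $2$-transitive group of Lie rank one on its orbit. The exponent $7/4$ cannot be lowered beyond $8/5$.
\end{abstract}

\section{Introduction}

All curves in this paper are smooth, projective and connected, and are defined over an algebraically closed field $\KK$ of characteristic $p>0$. The \emph{$p$-rank} of a curve $X$ of genus $g$ is the integer $\gamma$ such that the Jacobian of $X$ has $p^\gamma$ points of order dividing $p$. We have $0\le\gamma\le g$, and $X$ is \emph{ordinary} if $\gamma=g$.

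\medskip
\noindent{\bf 1.1 Large automorphism groups of curves.}\quad
Suppose that $g\ge2$. A group of automorphisms of order coprime to $p$ obeys the Hurwitz bound $84(g-1)$. For arbitrary groups, Stichtenoth \cite{Stich} proved a bound of order $g^4$, which is attained by the Hermitian curves. Henn \cite{Henn} then determined the curves with at least $8g^3$ automorphisms (see also \cite[Chapter 11]{HKT}). All of them have $p$-rank zero.

At the other extreme, Nakajima \cite{Nak} showed that an ordinary curve has at most $84g(g-1)$ automorphisms. For ordinary curves in odd characteristic, the exponent has been lowered to $3/2$ for soluble groups by Korchm\'aros and Montanucci \cite{KM}, and to $7/4$ for even genus by Montanucci and Speziale \cite{MS}. Guralnick and Zieve announced the exponent $8/5$ for ordinary curves (see \cite{GKT}), but we know of no published proof.

\medskip
\noindent{\bf 1.2 Large automorphism groups and the $p$-rank.}\quad
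These results led Giulietti and Korchm\'aros \cite{GK} to ask for the smallest function $f$ such that $|\Aut(X)|\ge f(g)$ implies $\gamma=0$. For odd $p$, they proved that $f(g)\le900g^2$ when $g$ is even, and that $252g^2$ is a threshold for soluble groups. Their treatment of even genus rests on the restricted shape of the Sylow $2$-subgroups, and they left odd genus open. To our knowledge, the cubic bound of Henn has remained the best general one. We show that a quadratic bound holds for every genus and every characteristic, and in fact that the exponent is smaller than $2$.

\begin{thm}\label{thm:prank}
There is an absolute constant $c$ such that every curve $X$ of genus $g\ge2$ and positive $p$-rank satisfies $|\Aut(X)|\le cg^{7/4}$.
\end{thm}

The constant does not depend on $p$. We have not computed it, so the explicit bounds quoted above may be better when $g$ is small.

\medskip
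\noindent{\bf 1.3 Quasi-semiregular groups of automorphisms.}\quad
Following Kutnar, Malni\v{c}, Mart\'inez and Maru\v{s}i\v{c} \cite{KMMM}, call a permutation group \emph{quasi-semiregular} if one of its orbits is a single point and all the others are regular. On a curve of $p$-rank zero, every nontrivial $p$-group of automorphisms is quasi-semiregular. We deduce Theorem~\ref{thm:prank} from the following structure theorem, which makes no assumption on the $p$-rank.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $X$ be a curve of genus $g\ge2$, let $G\le\Aut(X)$ with $|G|>cg^{7/4}$, and let $S$ be a Sylow $p$-subgroup of $G$. Then $S$ is nontrivial and quasi-semiregular on $X$, the curve $X/S$ is rational, and $X$ has $p$-rank zero. Furthermore, if $P$ is the fixed point of $S$, then one of the following holds:
\begin{enumerate}[(a)]
\item $G$ fixes $P$;
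\item the orbit $P^G$ has length $|S|+1$, the kernel $Z$ of $G$ on $P^G$ is a central cyclic $p'$-group, and $G/Z$ is a $2$-transitive group with socle $\PSL(2,q)$, $\PSU(3,q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$, where $q$ is a power of $p$.
\end{enumerate}
\end{thm}

One step of our proof, in Section~\ref{sec:as}, draws on the work of Giudici, Morgan and Praeger \cite{GMP}. They study a quasi-semiregular element by passing to the action on the cosets of a maximal overgroup of its point-stabiliser, where having a unique fixed point is a severe restriction. We apply this idea to the stabiliser $G_P$ of a wildly ramified point, although quasi-semiregularity is now what we wish to prove. If $K$ is an overgroup of $G_P$, then the Hurwitz formula shows that one of three things happens: $|K|\le84(g-1)$; or $O_p(G_P)$ is quasi-semiregular on the set $[G:K]$ of cosets; or $G_P$ has exactly two non-regular orbits on $[G:K]$. Since the order of a quasi-semiregular group divides every nontrivial subdegree, this is very effective when $K$ is a maximal parabolic subgroup of a group of Lie type. We reduce to almost simple groups in Section~\ref{sec:red} and treat them in Section~\ref{sec:as}. The proof depends on the Classification of the Finite Simple Groups.

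The Dickson--Guralnick--Zieve curves show that Theorem~\ref{thm:prank} is false for every exponent below $8/5$, see Remark~\ref{rem:DGZ}. We do not determine the exact exponent.

\begin{problem}
Does Theorem~\ref{thm:prank} hold with $8/5$ in place of $7/4$?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

We write $x\ll y$, or $y\gg x$, if $x/y$ is bounded above by an absolute constant. From now on $X$ has genus $g\ge2$. For $K\le\Aut(X)$ we set
\[
\rho(K)=\frac{|K|}{2g-2},
\]
so that $\rho(K)=|K:H|\rho(H)$ for $H\le K$. The three estimates $|K|\ll g^{7/4}$, $\rho(K)\ll g^{3/4}$ and $\rho(K)\ll|K|^{3/7}$ are equivalent.

We use the following known results. For the first three, see \cite{HKT}.
\begin{enumerate}[({R}1)]
\item (Stichtenoth \cite{Stich}.) We have $|\Aut(X)|\ll g^4$.
\item (Deuring--Shafarevich.) If a $p$-group $U\le\Aut(X)$ has non-regular orbits of lengths $o_1,\dots,o_b$, then $\gamma(X)-1=|U|(\gamma(X/U)-1)+\sum_i(|U|-o_i)$.
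\item (Dickson.) A finite subgroup of $\PGL(2,\KK)$ fixes a point of $\PP^1$ and is an elementary abelian $p$-group extended by a cyclic $p'$-group; or is dihedral; or is $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$; or is conjugate to $\PSL(2,q)$ or $\PGL(2,q)$ for a power $q\ge4$ of $p$.
\item If $T$ is a finite nonabelian simple group, then $|T|_p^2<|T|$, and $\Out(T)$ is soluble of order at most $\log_2|T|$. These follow from the classification, see \cite{KLST,Kohl}.
\end{enumerate}

We recall the local theory from \cite[Chapter IV]{Serre}. A point $P$ is \emph{wild} for $K$ if $p$ divides $|K_P|$. In that case $K_P=S\rtimes C$, where $S$ is a $p$-group of order $s$ and $C$ is a cyclic $p'$-group of order $e$. Let $S=S^{(1)}\ge S^{(2)}\ge\cdots$ be the ramification groups in the lower numbering. An integer $i\ge1$ is a \emph{jump} if $q_i:=|S^{(i)}:S^{(i+1)}|>1$. The group $C$ acts on the tangent line at $P$ by a faithful character $\theta$, and $S^{(i)}/S^{(i+1)}$ embeds in the additive group of $\KK$ so that $C$ acts as multiplication by $\theta^i$. Thus, for a jump $i$, the group induced by $C$ on this section has order $e/\gcd(e,i)$, and
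\begin{equation}\label{eq:jump}
e\mid i(q_i-1).
\end{equation}
Let $i_1$ be the least jump and put
\[
\mu=\frac{e}{\gcd(e,i_1)},\qquad D=-1+\sum_{i\ge1}\bigl(|S^{(i)}|-1\bigr).
\]
The different exponent at $P$ is $se+D$. We keep the notation $S,C,s,e,\mu,D$ whenever a wild point has been chosen. The Hurwitz formula reads
\begin{equation}\label{eq:RH}
\frac1{\rho(K)}=2g(X/K)-2+\sum_{\text{tame}}\Bigl(1-\frac1m\Bigr)+\sum_{\text{wild}}\Bigl(1+\frac D{se}\Bigr),
\end{equation}
where the sums run over the branch points of $X\to X/K$, and $m$ is the order of a stabiliser above a tame branch point. We refer to these as the branch points of $K$.

\begin{lem}\label{lem:local}
At a wild point the following hold:
\begin{enumerate}[(1)]
\item $e\mid D+1$, $\mu\le\min\{s,e\}$, and $D+1\ge(s-1)e/\mu\ge s-1$;
\item if $D\ge1$, then $se/D\le4\mu$;
\item if $D\ge1$ and $R<S$ is normal in $K_P$, then $se/D\le4\min\{|S/R|,\,|C:C_C(S/R)|\}$.
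\end{enumerate}
\end{lem}
\begin{proof}
We have $D+1=\sum_i i(q_i-1)|S^{(i+1)}|$, summed over the jumps, so $e\mid D+1$ by \eqref{eq:jump}. Also $\mu\mid q_{i_1}-1$, and $D+1\ge i_1(s-1)$ with $i_1\ge e/\mu$. This proves (1), and (2) follows since $D\ge(D+1)/2$ and $s-1\ge s/2$.

For (3) we may assume by (2) that $e>1$. Let $\bar s,e,\bar\mu,\bar D$ be the data of $K_P/R$ at the image of $P$ in $X/R$. Then $\bar D\ge e-1\ge1$. Transitivity of the different gives $D/(se)\ge\bar D/(\bar se)$, and so $se/D\le4\bar\mu$. Finally, $\bar\mu\le\bar s$, and $\bar\mu$ is the order of the group induced by $C$ on a quotient of $S/R$.
\end{proof}

The division into cases in the next lemma is due to Stichtenoth \cite{Stich}.

\begin{lem}\label{lem:types}
Suppose that $\rho(K)>42$. Then $X/K$ is rational, there is a wild point with $D\ge1$, and for any such point one of the following holds:
\begin{enumerate}[(I)]
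\item $K$ has one wild branch point and at most one tame branch point, and
\[
\frac1{\rho(K)}=\frac D{se}-\frac1m,
\]
where we take $m=1$ if there is no tame branch point;
\item the branch points of $K$ are two wild points, or one wild point and two tame points with $m=2$; moreover $\rho(K)\le se/D\le4\mu$.
\end{enumerate}
In both cases $\rho(K)\ll\min\{s^2,s\mu^2\}$. In particular, $\rho(K)\ll|K|_p^2$ for every $K\le\Aut(X)$.
\end{lem}
\begin{proof}
If $X/K$ is not rational, then \eqref{eq:RH} is at least $1/2$. If all branch points are tame, it is at least $1/42$, as in the classical case. If there are a wild branch point and at least two others, it is at least $1/6$ unless the others are two tame points with $m=2$. So (I) or (II) holds, and positivity of \eqref{eq:RH} gives a wild point with $D\ge1$. It remains to bound $\rho=\rho(K)$ in case (I).

Define integers $w=(D+1)/e$, $j=wm-s$ and $N=Dm-se$. Then $N>0$ and
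\begin{equation}\label{eq:N}
N=ej-m,\qquad wN=jD-s,\qquad \rho=\frac{sem}N=\frac{se(s+j)}{jD-s}.
\end{equation}
In particular $j\ge1$ and $jD-s\ge1$. Hence $jD\le(s+1)(jD-s)$, and so $\rho\le4\mu(s+1)^2$. We may therefore assume that $s\ge8$. If $j\ge2$, then $D\ge s-2\ge3s/4$ gives $jD-s\ge jD/3$, whence $\rho\le12\mu(s+j)/j\ll s\mu$.

Suppose that $j=1$. Then $\sum_{i\ge2}(|S^{(i)}|-1)=D-s+2$ is positive, so there is a jump $i\ge2$. By \eqref{eq:jump},
\[
3(D-s)\ge D-s+2\ge(i-1)(q_i-1)\ge e/2,
\]
and so $\rho\le6s(s+1)$. Also $m=(s+1)e/(D+1)\le3\mu$ and $e=m+N$, so $\rho\le sm(m+1)\ll s\mu^2$.
\end{proof}

\begin{lem}\label{lem:normal}
Let $A$ be a normal subgroup of $K\le\Aut(X)$, and let $\bar g$ be the genus of $X/A$.
\begin{enumerate}[(1)]
\item If $\bar g\ge2$, then $g-1\ge|A|(\bar g-1)$ and $\rho(K)\le\rho(K/A)$, the latter computed on $X/A$. If in addition $\rho(K)\ll|A|$, then $\rho(K)\ll g^{3/4}$.
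\item If $\bar g=1$, then $\rho(K)\le48$.
\item If $\bar g=0$ and $K/A$ is insoluble, then $\rho(K)\ll|K/A|^{2/3}$, that is, $g\gg|A|\,|K/A|^{1/3}$.
\end{enumerate}
\end{lem}
\begin{proof}
The first two assertions of (1) follow from \eqref{eq:RH}. By (R1) we have $\rho(K/A)\ll(\bar g-1)^3$, so $g\gg|A|\rho(K)^{1/3}$, which gives the third.

If $\bar g\le1$, then the $b$ branch points of $A$ form a nonempty $K/A$-invariant set, and $1/\rho(A)\ge2\bar g-2+b/2$. A point-stabiliser on a curve of genus one has order at most $24$, so $b\ge|K/A|/24$ in (2). In (3) we have $b\ge5$ and $b\gg|K/A|^{1/3}$, by (R3).
\end{proof}

\section{Quasi-semiregular Sylow subgroups}\label{sec:KG}

\subsection{Groups of Katz--Gabber type}

\begin{defn}
A group $G\le\Aut(X)$ is of \emph{Katz--Gabber type}, or \emph{type KG}, if it contains a $p$-subgroup $U$ such that $X/U$ is rational and $U$ has exactly one branch point.
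\end{defn}

The name refers to the Harbater--Katz--Gabber covers of the line, for which see \cite{BCPS}.

\begin{lem}\label{lem:KG}
If $G$ is of type KG, then $X$ has $p$-rank zero, and each Sylow $p$-subgroup $S$ of $G$ is nontrivial and quasi-semiregular on $X$, with $X/S$ rational.
\end{lem}
\begin{proof}
Applying (R2) to $U$ gives $\gamma(X)=1-o_1$, so $\gamma(X)=0$. We may assume that $U\le S$, and then $X/S$ is rational. Now (R2) for $S$ gives $\sum_i(|S|-o_i)=|S|-1$. Each summand is at least $|S|/2$, so there is just one, and $o_1=1$.
\end{proof}

Results closely related to the next proposition appear in \cite{BCPS,GMPr}. We give a direct proof of the form that we need.

\begin{prop}\label{prop:KG}
Suppose that $G$ is of type KG and $\rho(G)>42$. Let $S$ be a Sylow $p$-subgroup, of order $s$ and with fixed point $P$, and let $\Omega=P^G$. Then $|\Omega|=1$ or $|\Omega|=s+1$. In the second case, if $s>27$, then Theorem~\ref{thm:main}(b) holds, the normal closure $L$ of $S$ is quasisimple, $G=LG_P$, and $G/L$ is cyclic of order dividing $s+1$.
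\end{prop}
\begin{proof}
By Lemma~\ref{lem:KG}, every wild point lies in $\Omega$, and $s$ divides $n-1$, where $n=|\Omega|$. The Hurwitz formula for $S$ gives $2g-2=D-s$. Case (II) of Lemma~\ref{lem:types} would give $2g-2=nD$, so case (I) holds. In the notation of \eqref{eq:N} we have $D-s=nN/m$, that is,
\[
(n-1)N=s(e-m).
\]
Since $N>0$ and $N=ej-m\ge e-m$, it follows that $n-1\le s$. Thus either $n=1$, or $n=s+1$ and $j=1$. In the latter case $m$ divides $s+1$.

Assume that $n=s+1$ and $s>27$. The Frattini argument gives $G=LG_P$. The kernel $Z$ of $G$ on $\Omega$ is normal in $G_P$ and meets $S$ trivially. So it is a cyclic $p'$-group centralised by $G_P$ and by all conjugates of $S$, and hence is central. Now $G/Z$ is $2$-transitive, and a point-stabiliser has a normal subgroup that is regular on the other points. By the theorem of Hering, Kantor and Seitz \cite{HKS}, together with the identification of the groups of Ree type, either $G/Z$ has a regular elementary abelian normal subgroup $V$, or its socle $T$ is one of the groups in Theorem~\ref{thm:main}(b) in its usual action.

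Suppose that $V$ exists, and put $Y=X/Z$. Since $Z$ and $V$ are $p'$-groups, $S$ is quasi-semiregular on both $Y$ and $Y/V$, and both quotients by $S$ are rational. The map $Y\to Y/V$ is unramified at the image of $P$, so $S$ has the same ramification groups on the two curves. Hence they have the same genus, which must be at most $1$. Genus one gives $s\le24$, and genus zero gives $s\le6$ by (R3). Both are contradictions.

So $|T|_p=s$, and $L$ is a central extension of $T$ by a $p'$-group. Being generated by $p$-elements, $L$ is quasisimple. Finally $X/L\to X/G$ is a tame cyclic cover of $\PP^1$ with at most two branch points. If nontrivial, it is totally ramified at both, so $|G:L|$ divides $m$.
\end{proof}

\begin{lem}\label{lem:module}
Let $L$ be quasisimple, with $T=L/Z(L)$ one of the simple groups in Theorem~\ref{thm:main}(b), and let $s=|T|_p$. If $L$ acts nontrivially on an elementary abelian group $A$, then $|A|\gg s^2$.
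\end{lem}
\begin{proof}
We may assume that $q$ is large. If $A$ is a $p'$-group, then its dimension is at least $(q-1)/2$ by the Landazuri--Seitz bounds \cite{LS}, while $s\le q^3$. Suppose that $A$ is a $p$-group, and write $s=p^a$. If $a=1$, then $|A|\ge p^2$. If $a>1$, then a primitive prime divisor of $p^{2a}-1$ exists by Zsigmondy's theorem. It divides $s+1$, hence $|T|$, and hence $|\GL(A)|$. So $|A|\ge p^{2a}$.
\end{proof}

\subsection{Examples}

The Hermitian, Suzuki and Ree curves, and the curves $y^2=x^q-x$ with $q$ odd, realise the four families in Theorem~\ref{thm:main}(b), see \cite{HKT}.

\begin{rem}\label{rem:DGZ}
The Dickson--Guralnick--Zieve curve \cite{GKT} admits $\PGL(3,q)$ and has $2g-2=q(q-1)(q^3-2q-2)$. Distinct Sylow $p$-subgroups of $\PGL(3,q)$ can intersect nontrivially. On a curve of $p$-rank zero this is impossible, since by (R2) both would fix the same point. So these curves have positive $p$-rank, and $|\Aut(X)|\gg g^{8/5}$.
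\end{rem}

\section{Groups with a normal Sylow $p$-subgroup}

We next bound point-stabilisers in groups that are not of type KG. For $p$-groups acting on curves of positive $p$-rank, a linear bound was proved by Nakajima \cite{Nak}.

\begin{prop}\label{prop:borel}
Let $K=U\rtimes H\le\Aut(X)$, where $U$ is a $p$-group and $H$ is a $p'$-group, and suppose that $K$ is not of type KG. Then $|K|\ll g^{3/2}$. Moreover, either $\rho(K)\ll1$, or $X/U$ is rational and $U$ has exactly two branch points.
\end{prop}
\begin{proof}
If $X/U$ is not rational, then $\rho(K)\le48$ by Lemma~\ref{lem:normal} and the Hurwitz bound for $H$. So let $X/U=\PP^1$, and let $b\ge2$ be the number of branch points of $U$. If $b\ge3$, then $1/\rho(U)\ge b-2$, and $|H|\ll b$ by (R3). Hence $\rho(K)\ll1$.

Suppose that $b=2$, and call the branch points $0$ and $\infty$. Passing to a subgroup of index at most $2$, we may assume that $H$ fixes both, so that $H$ is cyclic, of order $e$ say. Let $U_0$ and $U_\infty$ be the stabilisers in $U$ of points above $0$ and $\infty$. By \eqref{eq:RH},
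\begin{equation}\label{eq:two}
\frac1{\rho(K)}=\frac{D_0}{|U_0|e}+\frac{D_\infty}{|U_\infty|e}.
\end{equation}
The same formula with $e=1$, and Lemma~\ref{lem:local}(2), give $\rho(U)\le4$. So $|U|\ll g$, and it suffices to prove that $\rho(K)\le4|U|^{1/2}$ when $e>1$. Note that then $D_0,D_\infty\ge e-1\ge1$.

Let $R$ be the normal closure of $U_0$ in $K$, and suppose that $R\ne U$. Then $U_\infty\not\le R$, since $\PP^1$ has no nontrivial unramified cover. By Lemma~\ref{lem:local}, the first term in \eqref{eq:two} gives $\rho(K)\le4|R|$ and the second gives $\rho(K)\le4|U/R|$. The claim follows, and the same argument applies with $0$ and $\infty$ interchanged.

We may therefore assume that both $U_0$ and $U_\infty$ have normal closure $U$. Choose a chief factor $V=U/R$ of $K$, of order $q=p^f$. Since $H$ is irreducible on $V$, the cover $X/R\to\PP^1$ is totally ramified at $0$ and $\infty$, with single jumps $i_0$ and $i_\infty$. The tangent characters of $H$ at the two points above $0$ and $\infty$ are mutually inverse, since their $q$th powers are. Call them $\theta$ and $\theta^{-1}$. The characters of $H$ on $V\otimes\KK$ form one orbit under taking $p$th powers, and this orbit contains both $\theta^{i_0}$ and $\theta^{-i_\infty}$. Hence $e\mid i_\infty+p^ai_0$ for some $a$ with $0\le a<f$. By \eqref{eq:jump}, also $e\mid i_0+p^{f-a}i_\infty$. Thus $e\le(i_0+i_\infty)q^{1/2}$. The terms of \eqref{eq:two} do not increase on passing to $X/R$, where each numerator is still at least $1$. So
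\[
\frac1{\rho(K)}\ge\frac{i_0(q-1)-1}{qe}+\frac{i_\infty(q-1)-1}{qe}\ge\frac{i_0+i_\infty}{4e}\ge\frac1{4q^{1/2}}.\qedhere
\]
\end{proof}

\section{A reduction theorem}\label{sec:red}

\begin{thm}\label{thm:red}
Suppose that $G\le\Aut(X)$ is not of type KG, but that $G/A$ is of type KG on $X/A$ whenever $A$ is a nontrivial normal subgroup with $g(X/A)\ge2$. Then one of the following holds:
\begin{enumerate}[(1)]
\item $\rho(G)\ll g^{3/4}$;
\item $G$ is almost simple with socle $T$, the curve $X/T$ is rational, and $G$ is transitive on its wild points.
\end{enumerate}
\end{thm}

We prove the theorem in the rest of this section. Write $\rho=\rho(G)$ and assume, as we may, that $\rho>48$. Choose a wild point $P$ as in Lemma~\ref{lem:types}, with $G_P=S\rtimes C$. By Proposition~\ref{prop:borel}, we have $\mu\le|G_P|^{1/2}\ll g^{3/4}$. Thus (1) holds in case (II) of Lemma~\ref{lem:types}. It also holds in case (I) if $\rho\le2m$, since then $D/(se)\le3/\rho$ and so $\rho\le12\mu$.

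We therefore assume that case (I) holds with $\rho>2m$. Let $\Omega=P^G$, which is the set of all wild points, and let $n=|\Omega|$. Let $\Delta$ be the orbit above the tame branch point, or any regular orbit if $m=1$. Then $G$ is semiregular outside $\Omega\cup\Delta$, and
\begin{equation}\label{eq:Delta}
|\Delta|>2(2g-2).
\end{equation}

\begin{lem}\label{lem:tamekernel}
Suppose that $S$ is regular on $\Omega\setminus\{P\}$, and that $A$ is a normal $p'$-subgroup of $G$ which fixes $\Omega$ pointwise and is semiregular elsewhere. Then $X/AS$ is not rational.
\end{lem}
\begin{proof}
The group $A$ is cyclic and centralises $S$. The tame cyclic cover $X/S\to X/AS$ can be branched only at the two points of $\Omega/S$. So if $X/AS$ is rational, then so is $X/S$. As $S$ has only one branch point, $G$ would then be of type KG.
\end{proof}

\subsection{Quotients of genus at least two}

In this subsection $A$ is a minimal normal subgroup of $G$ such that $\bar X=X/A$ has genus $\bar g\ge2$. Put $\bar G=G/A$ and let $\bar s$ be the order of $\bar S=SA/A$. By \eqref{eq:RH} and \eqref{eq:Delta}, the group $A$ is semiregular outside $\Omega$. The group $\bar G$ is of type KG with $\rho(\bar G)\ge\rho$, and its wild points form the set $\Omega/A$. By Proposition~\ref{prop:KG}, we have $|\Omega/A|=1$ or $\bar s+1$. Recall from Lemma~\ref{lem:normal}(1) that it is enough to show that $\rho\ll|A|$.

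\begin{lem}\label{lem:caseI}
If $A$ is transitive on $\Omega$, then $\rho\ll g^{3/4}$.
\end{lem}
\begin{proof}
We have $\rho=n\rho(G_P)$ and $n\le|A|$. By Proposition~\ref{prop:borel}, we may assume that $n>2$, that $X/S$ is rational and that $S$ has exactly two branch points. Both are fixed by $C$, so $G_P$ has exactly two non-regular orbits on $X$, namely $\{P\}$ and an $S$-orbit $O\subseteq\Omega$. If $\Omega$ contains a regular $G_P$-orbit, then $|G|\le n^2\le|A|^2$. Since $g-1\ge|A|$, this gives $\rho\le|A|$.

So assume that $\Omega=\{P\}\cup O$. Then $G$ is $2$-transitive on $\Omega$ and $n=1+p^a$ with $a\ge1$. The stabilisers in $S$ of the points of $O$ generate a proper subgroup $R$ of $S$, which is normal in $G_P$ and has index at most $n-1$ in $S$. The kernel of $C$ on $\Omega$ centralises $S/R$. Since $\rho(G_P)\le se/D$ by \eqref{eq:RH}, Lemma~\ref{lem:local}(3) gives
\[
\rho\le4n\min\{n,|C^\Omega|\}.
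\]

The group $A$ is faithful on $\Omega$, and its image is the socle of $G^\Omega$. If $A$ is nonabelian, then it is $2$-transitive unless $n=28$, by the classification of $2$-transitive groups (see \cite[Section 7.7]{DM}). So $\rho\ll n^2\ll|A|$.

Suppose that $A$ is abelian, so that $|A|=n=v^t$ for a prime $v$. The equation $v^t=1+p^a$ forces $n=9$, or $t=1$, or $v=2$ and $a=1$. If $n=9$ then $\rho\ll1$. If $t=1$, then $G_P^\Omega$ has order $n-1$, so $C^\Omega=1$ and $\rho\le4|A|$. In the last case $S^\Omega$ is a Singer cycle of $\GL(t,2)$, so $|C^\Omega|\le t$ and $\rho\ll n\log n$. As $\bar X$ has an automorphism of order $p=n-1$, the Hurwitz formula gives $p\le2\bar g+1$. Hence $g\gg n^2\gg\rho^{4/3}$.
\end{proof}

\begin{lem}\label{lem:caseII}
If $|\Omega/A|=\bar s+1$, then $\rho\ll g^{3/4}$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:types} we have $\rho\le\rho(\bar G)\ll\bar s^2$, so we may assume that $\bar s>27$. Let $L/A$ be the normal closure of $\bar S$ in $\bar G$. By Proposition~\ref{prop:KG}, it is quasisimple, with simple quotient $T$ say. Moreover $S\le L$, $G=LC$, and $G/L$ is cyclic of order dividing $\bar s+1$.

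Suppose first that $A$ is nonabelian, with $k$ simple direct factors. If $L$ permutes them nontrivially, then Lemma~\ref{lem:module}, applied to the permutation module over $\mathbb F_2$, gives $|A|\ge2^k\gg\bar s^2\gg\rho$. Otherwise (R4) gives $L=A\times L_0$, where $L_0=C_L(A)$ is normal in $G$. If $X/L_0$ has genus at least $2$, then
\[
\rho\le\rho(G/L_0)\ll|G/L_0|_p^2=|A|_p^2\le|A|.
\]
Genus one is excluded since $\rho>48$. If $X/L_0$ is rational, then $|G/L_0|\le2|A|$ by (R3), and $\rho\ll|A|$ by Lemma~\ref{lem:normal}(3).

Now let $A$ be abelian. By Lemma~\ref{lem:module} we may assume that $L$ centralises $A$. Then $A_P$ is normal in $G=LC$, so $A_P=1$ or $A_P=A$.

If $A_P=1$, then $X\to\bar X$ is unramified. Since $\bar X$ has $p$-rank zero, (R2) shows that $A$ is a $p'$-group. All point-stabilisers in $A\times S$ therefore lie in $S$, and $X/S$ is a nontrivial unramified cover of $\bar X/\bar S=\PP^1$, a contradiction. So $A$ fixes $\Omega$ pointwise and $n=\bar s+1$. By Lemma~\ref{lem:tamekernel}, $A$ is a $p$-group.

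The group $C$ acts irreducibly on $A$, inducing a group of order $\lambda$ dividing $\bar s+1$. Thus $|A|=p^f$, where $f$ is the order of $p$ modulo $\lambda$. If $\lambda>2$, then $p^{f/2}\equiv-1\pmod\lambda$, because $-1$ is a power of $p$ modulo $\lambda$. Hence $|A|\gg\lambda^2$ in all cases. By irreducibility there is a jump $i$ with $A\le S^{(i)}$ and $A\cap S^{(i+1)}=1$. Then
\[
i\ge\gcd(e,i)=e/\lambda\ge|C\cap L|\gg\bar s^{1/3},
\]
since $C\cap L$ centralises $A$ and maps onto a two-point stabiliser of $T$. The Hurwitz formula for $A$ gives $2g-2\ge n(i+1)(|A|-1)\ge ni|A|/2$. As $|G|=n|A|\bar se$, we obtain
\[
\rho\le2\bar se/i\le2\bar s\lambda\qquad\text{and}\qquad g\gg\bar s^{4/3}\lambda^2\gg\rho^{4/3}.\qedhere
\]
\end{proof}

\subsection{Rational quotients}

By Lemmas~\ref{lem:normal}(2), \ref{lem:caseI} and \ref{lem:caseII}, we may now assume that $X/A$ is rational for every minimal normal subgroup $A$. Thus $G/A$ is one of the groups in (R3).

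\begin{lem}\label{lem:abelian}
If $G$ has an abelian minimal normal subgroup $A$, then $\rho\ll g^{3/4}$.
\end{lem}
\begin{proof}
Suppose that $G/A$ is $\PSL(2,q)$ or $\PGL(2,q)$ as in (R3), and that $\PSL(2,q)$ acts nontrivially on $A$. Then Lemmas~\ref{lem:normal}(3) and \ref{lem:module} give $\rho\ll q^2$ and $g\gg|A|q\gg q^3$, as required. So for these two quotients we may assume that $|G:C_G(A)|\le2$, and hence that $|A|$ is prime.

Let $A$ be a $p$-group. For the other quotients in (R3), some subgroup of index at most $60$ in $G$ has a normal Sylow $p$-subgroup, and Proposition~\ref{prop:borel} applies. For $\PSL(2,q)$ and $\PGL(2,q)$, the group $A$ has order $p$ and has a fixed point, so it fixes $\Omega$ pointwise and $n\ge q+1$. Let $i$ be maximal with $A\le S^{(i)}$. Then $i\ge e/2$, and
\[
2g-2=-2p+n(i+1)(p-1)\gg nep.
\]
Since $|G|=nse\le npqe$, we get $\rho\ll q\ll|G|^{1/3}$.

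Now let $A$ be a $p'$-group. As $\rho\ll s^2$, we may assume that $s>8$. The group $S$ is semiregular on $\Delta/A$, so $|\Delta/A|>8$. If $A$ were not semiregular on $\Delta$, then the different of $X\to X/A$ would have degree at least $\max\{|\Delta|,4|A|\}$. This would give $2g-2\ge|\Delta|/2$, contrary to \eqref{eq:Delta}. So all branch points of $A$ lie in $\Omega/A$. A nontrivial tame cover of $\PP^1$ has at least two branch points, so $G/A$ does not fix the image of $P$. Since $S$ embeds in $G/A$, it follows from (R3) that $G/A$ is $\PSL(2,q)$ or $\PGL(2,q)$, with $s=q$ and $\Omega/A=\PP^1(\mathbb F_q)$. Now $A$ has prime order, so it fixes $\Omega$ pointwise. This contradicts Lemma~\ref{lem:tamekernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
We may assume that all minimal normal subgroups are nonabelian and have rational quotient. If there are two of them, $A_1$ and $A_2$, then $|G/A_1|\le2|A_2|$ and $|G/A_2|\le2|A_1|$ by (R3). Lemma~\ref{lem:normal}(3) gives $\rho\ll\min\{|A_1|,|A_2|\}^{2/3}\le|G|^{1/3}$.

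So let $A=T^k$ be the unique minimal normal subgroup, with $T$ simple. If $k=1$ then (2) holds, so let $k\ge2$. We claim that $\rho(A)\ll|T|^{3/4}$. Choose a normal subgroup $B$ of $A$ maximal subject to $Y=X/B$ having genus at least $2$. Then $A/B=T^t$ with $t\ge1$, and $\rho(A)\le\rho(A/B)$. If $t=1$, the claim follows from (R1). If $t\ge2$, then the quotient of $Y$ by one simple factor has genus at most $1$, and in the case of genus zero $t=2$ by (R3). The claim now follows from Lemma~\ref{lem:normal}(2),(3).

Thus $\rho\ll|T|^{3/4}|G/A|$, and to obtain $\rho\ll|G|^{3/7}$ it suffices to show that
\begin{equation}\label{eq:top}
|G/A|\ll|T|^{3k/4-21/16}.
\end{equation}
We have $G/A\le\Out(T)\wr\Sym(k)$. If the image in $\Sym(k)$ is soluble, then its order is at most $24^{(k-1)/3}<3^k$ by \cite[Theorem 5.8B]{DM}. Otherwise its order is $\ll k^3$, by (R3). So (R4) gives $|G/A|\ll(3\log_2|T|)^k$. This proves \eqref{eq:top} for $2\le k\le32$, since the exponent there is at least $3/16$. For $k\ge33$ we use $3\log_2|T|\le|T|^{0.71}$, which holds as $|T|\ge60$.
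\end{proof}

\section{The almost simple groups}\label{sec:as}

In this section $T\le\Aut(X)$ is a nonabelian simple group. We first prove the following, which needs no hypothesis on $X$. Note that $53/124<3/7$.

\begin{thm}\label{thm:simple}
If $T$ is not a group of Lie type of twisted rank one in characteristic $p$, then $\rho(T)\ll|T|^{53/124}$.
\end{thm}

We may discard finitely many groups, including the sporadic groups. We may also assume that $\rho(T)>42$, and we choose a wild point $P$ as in Lemma~\ref{lem:types}, with $T_P=S\rtimes C$. If $T=\Alt(k)$, then $\rho(T)\ll|T|_p^2\le4^k$, which is sufficient.

So let $T$ be of Lie type; we refer to \cite{GLS3,MT} for the standard properties of these groups. Let $d$ and $\ell$ be the dimension and rank of the ambient simple algebraic group, and let $W$ be its Weyl group. Let $r$ be the absolute value of the eigenvalues of the defining Steinberg endomorphism on the character lattice. (For the Suzuki and Ree groups, $r^2$ is the size of the field.) A maximal torus of $T$ has order at most $(r+1)^\ell$.

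For bounded $\ell$ we have $|T|\gg r^d$, and each estimate below has the form $\rho(T)\ll r^x$. As $\ell\to\infty$, these become $|T|\ge r^{d-o(d)}$ and $\rho(T)\le r^{x+o(d)}$, uniformly in $r$. It therefore suffices to check that
\begin{equation}\label{eq:target}
x/d\le53/124\ \text{ for exceptional groups},\qquad x/d\le5/12\ \text{ for classical groups}.
\end{equation}

\subsection{Groups of Lie type in other characteristics}

Suppose that the characteristic of $T$ is not $p$. A Sylow $p$-subgroup normalises a maximal torus, so $s\le(r+1)^\ell|W|$. The bound $\rho(T)\ll s^2$ gives $x=2\ell$, and $2\ell/d\le2/5$ unless the root system has type $A_1$ or $A_2$.

In these two cases $\mu\ll1$. Indeed, if $p\ge5$, then $S$ is diagonalisable and $\mu\le|N_T(S):C_T(S)|\le6$. If $p\le3$, then $S$ has an abelian normal subgroup of rank at most $2$ and index at most $3$. So $S$ is $3$-generated, and $\mu<q_{i_1}\le27$. The bound $\rho(T)\ll s\mu^2$ now gives $x=\ell\le d/3$.

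\subsection{Groups of Lie type in characteristic $p$}

Suppose that $T$ has characteristic $p$ and twisted rank at least two. By the Borel--Tits theorem, $T_P$ lies in a maximal parabolic subgroup $K$. Let $u$ be the dimension of its unipotent radical, so that $|T:K|\ll r^u$ for bounded $\ell$.

\medskip
\noindent\underline{Case 1}: $\rho(K)\le42$. Then $\rho(T)\ll|T:K|$, and we may take $x=u$. For classical groups the dimension formulae for stabilisers of totally singular subspaces give $u\le(d+1)/3\le3d/8$. For exceptional groups, Table~\ref{tab:exc} gives $u/d\le106/248=53/124$.

\begin{table}[h]
\centering
\begin{tabular}{c|cccccccc}
$T$ & $G_2$ & ${}^3D_4$ & $F_4$ & ${}^2F_4$ & $E_6$ & ${}^2E_6$ & $E_7$ & $E_8$\\ \hline
$d$ & 14 & 28 & 52 & 52 & 78 & 78 & 133 & 248\\
largest $u$ & 5 & 11 & 20 & 22 & 29 & 31 & 53 & 106\\
largest $a$ & 1 & 3 & 1 & 4 & 1 & 2 & 1 & 1
\end{tabular}
\caption{Maximal parabolic subgroups of the exceptional groups of twisted rank at least two.}
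\label{tab:exc}
\end{table}

From now on let $\rho(K)>42$, and consider the primitive action of $T$ on $\Sigma=[T:K]$. Let $\alpha\in\Sigma$ be the point fixed by $K$. Through the double cosets of $T_P$ and $K$, the $K$-orbits on $P^T$ correspond to the $T_P$-orbits on $\Sigma$, and corresponding orbits have conjugate stabilisers. Thus distinct non-regular $T_P$-orbits on $\Sigma$ give distinct branch points of $K$. The orbit $\{\alpha\}$ gives the wild branch point below $P$.

Let $\sigma$ be the fundamental reflection of the $BN$-pair of $T$ that is not in the Weyl group of $K$, and let $\Gamma\subseteq\Sigma$ be the suborbit corresponding to $K\sigma K$. Write $r^a$ for the order of the root subgroup belonging to $\sigma$. The group $K\cap K^\sigma$ contains a subgroup of index $r^a$ in a Sylow $p$-subgroup of $T$, so $|\Gamma|_p\le r^a$.

\medskip
\noindent\underline{Case 2}: $S$ is semiregular on $\Gamma$. This includes the case where $S$ is quasi-semiregular on $\Sigma$. Here $s\le r^a$, and Lemma~\ref{lem:types} gives $x=2a$. We have $a=1$ for untwisted groups, $a\le2$ for $\PSU(4,r)$, and $a\le3$ with $d\ge24$ for the other twisted classical groups. Together with Table~\ref{tab:exc}, this gives $x/d\le4/15$.

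\medskip
\noindent\underline{Case 3}: $S$ is not semiregular on $\Gamma$. Then a $T_P$-orbit in $\Gamma$ gives a second wild branch point of $K$. By Lemma~\ref{lem:types}, there are no further branch points and $\rho(K)\le4e$. In particular $C\ne1$, and $T_P$ is semiregular on $\Sigma\setminus(\{\alpha\}\cup\Gamma)$.

By the Schur--Zassenhaus theorem, $C$ lies in a Levi complement of $K$, and hence in a parabolic subgroup opposite to $K$. Suppose that this subgroup is conjugate to $K$. Then $C$ fixes a point of the suborbit corresponding to the longest element of the Weyl group, so this suborbit is $\Gamma$. The largest and the smallest nontrivial double cosets of $K$ in the Bruhat order then coincide, so $T$ is $2$-transitive on $\Sigma$. In rank at least two this happens only for $\PSL(k,r)$ on points or hyperplanes, and there $K$ is not conjugate to its opposite, a contradiction.

Hence $K$ is not conjugate to its opposite. Since $\rho(T)\le4e|T:K|$, we may take $x=u+\ell$. The possibilities are as follows.
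\begin{enumerate}[(i)]
\item $T=E_6(r)$ and $u\le25$. Here $x/d\le31/78$.
\item $T=\mathrm P\Omega^+(2\ell,r)$ with $\ell\ge5$ odd, and $u=\ell(\ell-1)/2$. Here $x/d\le1/3$.
\item $T=\PSL(k,r)$ with $k\ge3$, and $u=t(k-t)$ with $2t\ne k$. For $k\ge5$ we have $x/d\le\frac14+\frac1{k+1}\le\frac5{12}$, and for $k=4$ we have $x/d=2/5$.
\end{enumerate}

Only $T=\PSL(3,r)$ remains. Let $B=U\rtimes H$ be a Borel subgroup. For large $r$, the abelian $p'$-group $H$ is noncyclic of order greater than $4$, so $X/U$ is not rational by (R3). Lemma~\ref{lem:normal} and the Hurwitz bound for $H$ give $\rho(B)\le48$. Thus $\rho(T)\ll|T:B|\ll r^3$, and $x/d=3/8$. This establishes \eqref{eq:target} and proves Theorem~\ref{thm:simple}.\qed

\subsection{Groups of Lie rank one}

\begin{prop}\label{prop:rankone}
Let $G$ be as in Theorem~\ref{thm:red}(2), and not of type KG. If its socle $T$ is one of the groups in Theorem~\ref{thm:main}(b), then $\rho(G)\ll|G|^{3/7}$.
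\end{prop}
\begin{proof}
We may assume that $q$ is large. Let $U$ be a Sylow $p$-subgroup of $T$ and let $B=N_G(U)$. This is a soluble subgroup of index $|U|+1$. The group $H_0=(B\cap T)/U$ is cyclic, and its order divides $p^f-1$ and is at least $(p^f-1)/3$, where $p^f=q^2$ for $\PSU(3,q)$ and $p^f=q$ otherwise. Each element of $B$ acts on $H_0$ as $h\mapsto h^{p^i}$ for some $i$ with $0\le i<f$.

Suppose that $X/U$ is rational and that $U$ has exactly two branch points. Choose points of $X$ above them. As both are wild, they have the form $Q$ and $Q^y$ with $y\in G$. Distinct Sylow $p$-subgroups of $T$ intersect trivially, so $U$ is the unique one containing $O_p(T_Q)$, and also the unique one containing $O_p(T_Q)^y$. Hence $y\in B$. Thus $y$ interchanges the two branch points on $X/U=\PP^1$, while $H_0$ fixes both, and so $y$ inverts $H_0$. It follows that $|H_0|$ divides both $p^i+1$ and $p^{f-i}+1$ for some $i$. Then $|H_0|\le p^{f/2}+1$, which is false for large $q$.

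Let $H$ be a Hall $p'$-subgroup of $B$. Proposition~\ref{prop:borel} now gives $\rho(UH)\ll1$, and so
\[
\rho(G)\ll|G:UH|\ll|U|\,|G:T|_p.
\]
If $T\ne{}^2G_2(q)$, then $|U|\ll|T|^{2/5}$, and the result follows from (R4). If $T={}^2G_2(q)$, then $|U|\ll|T|^{3/7}$. Here $G/T$ is cyclic and acts faithfully on the rational curve $X/T$, so $|G:T|_3\le3$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:prank} and~\ref{thm:main}}

Let $G$ satisfy the hypotheses of Theorem~\ref{thm:red}. If $G$ is as in part (2) of that theorem, then $\rho(G)\ll|G|^{3/7}$. This follows from Proposition~\ref{prop:rankone} in rank one, and otherwise from Theorem~\ref{thm:simple} and the inequality $\rho(G)\le\rho(T)\log_2|T|$. So there is an absolute constant $c_0$ such that
\begin{equation}\label{eq:final}
|G|\le c_0(g-1)^{7/4}
\end{equation}
for every group satisfying those hypotheses.

We show by induction on $g$ that \eqref{eq:final} holds for every $G\le\Aut(X)$ that is not of type KG. If the hypotheses of Theorem~\ref{thm:red} fail, then there is a nontrivial normal subgroup $A$ such that $X/A$ has genus $\bar g\ge2$ and $G/A$ is not of type KG. Since $g-1\ge|A|(\bar g-1)$, induction gives
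\[
|G|\le c_0|A|(\bar g-1)^{7/4}\le c_0(g-1)^{7/4}.
\]

Now choose $c\ge\max\{c_0,84\}$ so large that $\rho(G)>c/2$ implies $|G|_p>27$, which is possible by Lemma~\ref{lem:types}. If $|G|>cg^{7/4}$, then $G$ is of type KG, and Theorem~\ref{thm:main} follows from Lemma~\ref{lem:KG} and Proposition~\ref{prop:KG}. Taking $G=\Aut(X)$ gives Theorem~\ref{thm:prank}.\qed

\end{document}
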